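# Short proofs of the Furusho–Komori–Matsumoto–Tsumura theorems on $p$-adic multiple $L$-values and on desingularization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Furusho, Komori, Matsumoto and Tsumura proved that the values of their $p$-adic multiple $L$-function at positive integers are finite sums of Coleman multiple polylogarithms at roots of unity. The long part of their proof is an overconvergence theorem. We derive it, with the optimal radius, from the fact that the $m$-th finite difference of an integer polynomial is divisible by $m!$. We also give a short proof of their complex main theorem: an explicit finite combination of shifted multiple zeta-functions is entire and has Bernoulli special values.

## 1. Introduction

### Known results

The paper [1] has a $p$-adic half and a complex half, later published separately as [3] and [2]. Each half has a main theorem, and we prove both in full. We do not revisit the other results of [1], such as the Kummer congruences and the parity relations.

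**The $p$-adic theorem** (Theorem A below) is [1, Theorem 4.41] and, in its final form, [3, Theorem 3.41]. Its depth-one case is due to Coleman [5]. It was extended from positive to arbitrary integer indices in [4]. Furusho–Jarossay [7] and Fan [8] give different expressions for the same $L$-values, as infinite series.

The difficulty is to show that a multiple polylogarithm whose summation indices are prime to $p$ is overconvergent. The proof in [1, §§4.1–4.2] has four stages:

1. congruences between Riemann sums, which give rigid analyticity;
2. a decomposition into $(p-1)^r$ "partial" polylogarithms, and differential equations for these;
3. a residue criterion for the existence of overconvergent primitives;
4. an induction on the weight, in three cases, with a gluing argument.

The published version [3] also goes through rigid and partial polylogarithms.

**The complex theorem** (Theorem B below) consists of [1, Theorems 1.19, 1.22, 1.23], which are [2, Theorems 3.4, 3.7, 3.8]. It is generalized in [4]. The original proof estimates a difference quotient along Hankel contours. It then expands an integral over pairs of subsets of $\{1,\dots,r\}$ and resums the result.

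I know of no simpler proof of either theorem in the literature.

### What is new

- Lemma 1 replaces all four stages above. It writes the analytic continuation as one explicit series, with no auxiliary polylogarithms, residues or induction. The proof treats all primes and all integer indices at once.
- The lemma gives the radius $p^{-1/(p-1)}$ in every depth. Coleman had this radius in depth one [5, Proposition 6.2], while the radius in [1] is unspecified.
- In [1], Theorem A is stated for polylogarithms with strict inequalities. In [3] it is stated for star polylogarithms. We prove the star formula. We also prove that the strict formula holds after inserting the sign $(-1)^{r+n_1+\dots+n_r}$, and that it is false without this sign.
- In Theorem B, one substitution replaces the expansion over subsets and its resummation. Writing the kernel as an average of one fixed function replaces the estimate of the difference quotient.

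### What is borrowed

The use of Mahler series [9] and of the variable $z/(1-z)$ to continue $\sum g(x)z^x$ is classical in one variable; see Amice–Fresnel [10] and Elkies [11]. Approximating $k^{-n}$ by positive powers of $k$ is the usual device of $p$-adic interpolation. The root-of-unity filter and the final appeal to Coleman's uniqueness principle are as in [1]. Continuing a Mellin transform by integration by parts is standard [12]. We prove what we need of these techniques.

Two external inputs are quoted. The first is the basic theory of Coleman functions, stated as (C1) and (C2) below. The second is the meromorphic continuation of the multiple zeta-function. Both are used in [1] as well, and both are needed to give the statements their meaning.

**Notation.** Fix $r\ge1$. Let $\mathbb N=\{1,2,\dots\}$, $\mathbb N_0=\mathbb N\cup\{0\}$ and $\mathbf 1=(1,\dots,1)$. For $r$-tuples we write
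$$m!=\prod_j m_j!,\qquad \binom xm=\prod_j\binom{x_j}{m_j},\qquad w^x=\prod_j w_j^{x_j}.$$
Sections 2 and 3 are independent.

## 2. The $p$-adic theorem

### 2.1. Definitions and statement

Let $p$ be any prime. Normalize the absolute value on $\mathbb C_p$ by $|p|=1/p$, and put $D=\{z:|z|<1\}$.

**The $L$-function.** Let $w\in\mathbb C_p^r$ satisfy $|1-w_j|=1$ for all $j$. The product $\mathfrak m_w$ of Koblitz's measures [13] is given on continuous functions $g:\mathbb Z_p^r\to\mathbb C_p$ by
$$
\int g\,d\mathfrak m_w=\lim_{N\to\infty}\ \sum_{0\le x_1,\dots,x_r<p^N}g(x)\prod_{j=1}^r\frac{w_j^{x_j}}{1-w_j^{p^N}}. \tag{1}
$$
Since $|w_j|\le 1$ and $|1-w_j^{p^N}|=1$, we have $|\int g\,d\mathfrak m_w|\le\sup|g|$.

Fix an integer $c>1$ prime to $p$, and put $\Xi=(\mu_c\setminus\{1\})^r$. Write $k_j=x_1+\dots+x_j$. For $k\in\mathbb Z_p^\times$ let $k=\omega(k)\langle k\rangle$ be the Teichmüller decomposition. The $p$-adic multiple $L$-function of [1], with all parameters $\gamma_j=1$ as in their theorem, is
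$$
L_{p,r}\bigl((s_j);(\omega^{h_j});\mathbf 1;c\bigr)=\sum_{\xi\in\Xi}\int_{p\nmid k_1\cdots k_r}\ \prod_{j=1}^r\langle k_j\rangle^{-s_j}\omega(k_j)^{h_j}\,d\mathfrak m_\xi .
$$
For $n\in\mathbb Z^r$ put $L(n)=L_{p,r}((n_j);(\omega^{-n_j});\mathbf 1;c)$. Thus
$$
L(n)=\sum_{\xi\in\Xi}\int f\,d\mathfrak m_\xi,\qquad
f(x)=\begin{cases}k_1^{-n_1}\cdots k_r^{-n_r}&\text{if }p\nmid k_1\cdots k_r,\\ 0&\text{otherwise.}\end{cases} \tag{2}
$$

**Coleman functions.** Fix any branch of the $p$-adic logarithm. Let $S\subset\mathbb P^1(\overline{\mathbb F}_p)$ be a finite set containing $0$ and $\infty$. Let $X_S$ be $\mathbb P^1(\mathbb C_p)$ with the residue discs over $S$ removed. Let $A^\dagger$ be the ring of *overconvergent* functions, that is, rigid analytic functions on $X_S$ that extend analytically to an outer annulus of each removed disc.

Coleman's ring $A_{\rm Col}$ consists of certain locally analytic functions on $X_S$ and on such annuli. We use two of its general properties ([5]; see [6, §2.1 and Proposition 2.4]).

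- **(C1)** $A_{\rm Col}$ contains $A^\dagger$, and $d/dz$ maps $A_{\rm Col}$ onto itself.
- **(C2)** (Uniqueness principle.) An element of $A_{\rm Col}$ that vanishes on a nonempty admissible open set, for example an outer annulus of $D$, is zero.

**Polylogarithms.** For $n\in\mathbb Z^r$ and $|\eta_1|=\dots=|\eta_r|=1$, put
$$
\mathrm{Li}^\star_n(\eta;z)=\sum_{0<k_1\le\dots\le k_r}\frac{\eta_1^{k_1}\cdots\eta_r^{k_r}}{k_1^{n_1}\cdots k_r^{n_r}}\,z^{k_r}\qquad(z\in D).
$$
Define $\mathrm{Li}_n(\eta;z)$ in the same way, with $0<k_1<\dots<k_r$.

We recall how these series are continued. Let $S$ consist of $0$, $\infty$ and the reductions of the points $(\eta_j\cdots\eta_r)^{-1}$. The operator $z\,d/dz$ lowers $n_r$ by one. If $n_r=0$ and $r=1$, both series equal $\eta_1z/(1-\eta_1z)$. If $n_r=0$ and $r>1$, they equal $1/(1-\eta_rz)$, respectively $\eta_rz/(1-\eta_rz)$, times the series of depth $r-1$ with parameters $(\eta_1,\dots,\eta_{r-2},\eta_{r-1}\eta_r)$.

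So, by (C1), differentiation and integration from $0$ extend each series to a Coleman function. The extension is unique by (C2). If no $\eta_j\cdots\eta_r$ reduces to $1$, then $1\in X_S$ and the value at $z=1$ is defined.

**Theorem A.** *For every $n\in\mathbb Z^r$,*
$$
L(n)=\sum_{\xi\in\Xi}\ \sum_{I\subseteq\{1,\dots,r\}}\Bigl(-\frac1p\Bigr)^{\#I}\sum_{\rho\in\mu_p^I}
\mathrm{Li}^\star_n\Bigl(\frac{\rho_1\xi_1}{\xi_2},\dots,\frac{\rho_r\xi_r}{\xi_{r+1}};1\Bigr), \tag{3}
$$
*where $\xi_{r+1}=1$, and $\rho_j=1$ for $j\notin I$. If $\mathrm{Li}^\star$ is replaced by $\mathrm{Li}$, the right side equals $(-1)^{r+n_1+\dots+n_r}L(n)$.*

In (3), the product $\eta_j\cdots\eta_r=\rho_j\cdots\rho_r\xi_j$ reduces to $\bar\xi_j\ne1$. So every term is defined. For fixed $\xi$, all the polylogarithms lie in the ring $A_{\rm Col}$ attached to
$$S_\xi=\{0,\infty,\bar\xi_1^{-1},\dots,\bar\xi_r^{-1}\}.$$

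### 2.2. Proof

**Lemma 1.** *Let $g:\mathbb Z_p^r\to\mathbb Z_p$ be a uniform limit of polynomials with integer coefficients, and let $|\xi_1|=\dots=|\xi_r|=1$. Then the series*
$$\sum_{x\in\mathbb N_0^r}g(x)\,(\xi z)^x\qquad(z\in D)$$
*extends to a rigid analytic function $F$ on*
$$U=\bigl\{z\in\mathbb P^1(\mathbb C_p):\ |1-\xi_jz|>p^{-1/(p-1)}\text{ for all }j\bigr\}.$$
*Moreover, $F(z)=\int g\,d\mathfrak m_{\xi z}$ whenever $|1-\xi_jz|=1$ for all $j$. Here $\xi z=(\xi_1z,\dots,\xi_rz)$.*

*Proof.* For $m\in\mathbb N_0^r$ let $a_m=(\Delta_1^{m_1}\cdots\Delta_r^{m_r}g)(0)$, where $\Delta_j$ is the forward difference in $x_j$. Newton's formula says that
$$
g(x)=\sum_m a_m\binom xm\qquad(x\in\mathbb N_0^r). \tag{4}
$$
The falling factorials $m!\binom xm$ form a $\mathbb Z$-basis of $\mathbb Z[x_1,\dots,x_r]$. Hence $m!$ divides $a_m$ when $g$ is an integer polynomial. Each $a_m$ is a fixed finite linear combination of values of $g$, so passing to the limit gives
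$$a_m\in m!\,\mathbb Z_p .$$
In particular, the series in (4) converges uniformly on $\mathbb Z_p^r$, and (4) holds there by density.

Define
$$
F(z)=\sum_m a_m\prod_{j=1}^r\frac{(\xi_jz)^{m_j}}{(1-\xi_jz)^{m_j+1}} . \tag{5}
$$
Let $p^{-1/(p-1)}<\lambda\le1$. If $|1-w|\ge\lambda$, then both $\frac1{1-w}$ and $\frac w{1-w}=\frac1{1-w}-1$ have absolute value at most $\lambda^{-1}$. So, on the set where all $|1-\xi_jz|\ge\lambda$, the $m$-th term of (5) is bounded by
$$\prod_j|m_j!|\,\lambda^{-m_j-1}.$$
This tends to $0$, because $|h!|^{1/h}\to p^{-1/(p-1)}$ as $h\to\infty$. On each such set, (5) is therefore a uniformly convergent series of rational functions without poles. Hence $F$ is rigid analytic on $U$.

Now take a single $w$ with $|1-w|=1$. In $\mathbb C_p[[T]]$,
$$
\sum_{0\le x<p^N}\frac{(1+T)^xw^x}{1-w^{p^N}}=\frac{1-w^{p^N}(1+T)^{p^N}}{1-w^{p^N}}\cdot\frac1{1-w-wT}.
$$
The first factor on the right tends to $1$ coefficientwise, since $(1+T)^{p^N}$ does. Comparing coefficients of $T^h$ gives
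$$\int\binom xh\,d\mathfrak m_w=\frac{w^h}{(1-w)^{h+1}}.$$
Integrating (4) term by term, we get $\int g\,d\mathfrak m_{\xi z}=F(z)$ whenever all $|1-\xi_jz|=1$.

This applies in particular to $z\in D$. There $(\xi_jz)^{p^N}\to0$, so (1) shows that the integral equals $\sum_x g(x)(\xi z)^x$. ∎

*Proof of Theorem A.* Fix $\xi\in\Xi$. Let $\Lambda^\star(z)$ be the sum over $I$ and $\rho$ in (3), with the argument $1$ replaced by $z$. It is a Coleman function for $S_\xi$.

The number $1-\frac1p\sum_{\rho\in\mu_p}\rho^k$ is $1$ if $p\nmid k$ and $0$ otherwise. Also $z^{k_r}\prod_j(\xi_j/\xi_{j+1})^{k_j}=(\xi z)^x$. Hence
$$
\Lambda^\star(z)=\sum_{x\in\mathbb N_0^r}f(x)\,(\xi z)^x\qquad(z\in D), \tag{6}
$$
where the terms with $x_1=0$ vanish. Next,
$$
f(x)=\lim_{N\to\infty}\ \prod_{j=1}^r(x_1+\dots+x_j)^{(p-1)p^N-n_j}\qquad\text{uniformly on }\mathbb Z_p^r .
$$
Indeed, $k^{(p-1)p^N}\equiv1\pmod{p^{N+1}}$ for a unit $k$, while high powers of non-units tend uniformly to $0$. For large $N$ these products are integer polynomials, so Lemma 1 applies to $f$.

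The resulting function $F$ lies in $A^\dagger$, since $p^{-1/(p-1)}<1$. By (C1) and (6), $\Lambda^\star-F$ is a Coleman function that vanishes on $D$. By (C2) it is zero. Therefore
$$\Lambda^\star(1)=F(1)=\int f\,d\mathfrak m_\xi .$$
Summing over $\xi$ and using (2) proves (3).

For the strict version, let $\Lambda(z)$ be the corresponding sum of the functions $\mathrm{Li}_n$. On $D$ it is the sum in (6) restricted to $x\in\mathbb N^r$, so
$$\Lambda(z)=\xi_1\cdots\xi_r\,z^r\sum_{x\in\mathbb N_0^r}f(x+\mathbf 1)(\xi z)^x.$$
The same argument, applied to $g(x)=f(x+\mathbf 1)$, gives
$$
\Lambda(1)=\xi_1\cdots\xi_r\int f(x+\mathbf 1)\,d\mathfrak m_\xi
=\lim_{N\to\infty}\sum_{1\le x_1,\dots,x_r\le p^N}f(x)\prod_j\frac{\xi_j^{x_j}}{1-\xi_j^{p^N}} .
$$
Put $x_j=p^N-y_j$. The $j$-th fraction becomes $-\xi_j^{-y_j}/(1-\xi_j^{-p^N})$. By (1) and the uniform continuity of $f$,
$$
\Lambda(1)=(-1)^r\int f(-y)\,d\mathfrak m_{\xi^{-1}}(y)=(-1)^{r+n_1+\dots+n_r}\int f\,d\mathfrak m_{\xi^{-1}} .
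$$
Since $\xi\mapsto\xi^{-1}$ permutes $\Xi$, summing over $\xi$ finishes the proof. ∎

### 2.3. Two remarks

**The sign is necessary.** Take $p=3$, $c=2$ and $n=(1,2)$. Modulo $3$, the value $f(x)$ depends only on $x$ modulo $3$. It is nonzero only on the classes $(1,0),(1,1),(2,0),(2,2)$. The class of $(x_1,x_2)\in\{0,1,2\}^2$ has measure $(-1)^{x_1+x_2}/4$. Hence
$$
L(1,2)\equiv\tfrac14\bigl(-1+\tfrac14+\tfrac18+\tfrac1{32}\bigr)\equiv1\pmod 3 .
$$
The strict sum equals $-L(1,2)$, which differs from $L(1,2)$. So the unsigned strict formula in the version of [1] cited here is false. The discrepancy arises because the Riemann sums in [1, §4.1] omit the terms with some $x_j=0$. The published star formula in [3] is exactly (3).

**The radius is optimal.** Take $r=1$, $n=1$, $\xi=1$ and $g=f$ in Lemma 1. Then
$$F'(z)=\frac1{1-z}-\frac{z^{p-1}}{1-z^p}.$$
This has poles at the primitive $p$-th roots of unity, where $|1-z|=p^{-1/(p-1)}$. So the radius in the lemma cannot be lowered in general.

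## 3. The desingularization theorem

### 3.1. Definitions and statement

Let $\gamma_1,\dots,\gamma_r\in\mathbb C$ have positive real parts. For $n\in\mathbb N^r$ put $N_j=n_1\gamma_1+\dots+n_j\gamma_j$. The series
$$\zeta_r(s;\gamma)=\sum_{n\in\mathbb N^r}N_1^{-s_1}\cdots N_r^{-s_r}$$
converges when all $\Re s_j>1$, and it continues meromorphically to $\mathbb C^r$ [14, Theorem 1].

Put $T_j=t_j+\dots+t_r$. For real $c\neq1$ near $1$, put
$$
\varphi_c(t)=\prod_{j=1}^r\frac1{1-c}\Bigl(\frac1{e^{\gamma_jT_j}-1}-\frac c{e^{c\gamma_jT_j}-1}\Bigr).
$$
The desingularized multiple zeta-function of [1] is
$$
\zeta_r^{\rm des}(s;\gamma)=\lim_{c\to1}\ \prod_{j=1}^r\frac1{(e^{2\pi is_j}-1)\Gamma(s_j)}\int_{\mathcal C^r}\varphi_c(t)\,t^{s-\mathbf 1}\,dt. \tag{7}
$$
Here $\mathcal C$ is the Hankel contour around $[0,\infty)$, with a sufficiently small circle about $0$. Removable singularities in $s$ are understood to be filled in.

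Define integers $a_{l,m}$, almost all zero, by
$$
\mathcal G(u,v)=\prod_{j=1}^r\Bigl(1-(u_jv_j+\dots+u_rv_r)(v_j^{-1}-v_{j-1}^{-1})\Bigr)=\sum_{l\in\mathbb N_0^r,\ m\in\mathbb Z^r}a_{l,m}u^lv^m,
$$
with the convention $v_0^{-1}=0$. Since $\mathcal G$ is homogeneous of degree $0$ in $v$, only $m$ with $m_1+\dots+m_r=0$ occur. Write $(s)_l=\Gamma(s+l)/\Gamma(s)$. Finally, let
$$
E(y)=\frac d{dy}\,\frac y{e^y-1}=\frac{(1-y)e^y-1}{(e^y-1)^2}=\sum_{h\ge0}B_{h+1}\frac{y^h}{h!},
$$
where the $B_h$ are the Bernoulli numbers.

**Theorem B.**

1. *The limit (7) exists for every $s\in\mathbb C^r$ and is an entire function of $s$.*

2. *As meromorphic functions on $\mathbb C^r$,*
$$\zeta_r^{\rm des}(s;\gamma)=\sum_{l,m}a_{l,m}\,(s_1)_{l_1}\cdots(s_r)_{l_r}\,\zeta_r(s+m;\gamma).$$

3. *The values at non-positive integers have the generating function*
$$\sum_{k\in\mathbb N_0^r}\zeta_r^{\rm des}(-k;\gamma)\frac{(-t)^k}{k!}=\prod_{j=1}^rE(\gamma_jT_j).$$
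*Explicitly,*
$$\zeta_r^{\rm des}(-k;\gamma)=(-1)^{k_1+\dots+k_r}\,k!\sum_{\nu}\frac{\prod_iB_{d_i+1}\gamma_i^{d_i}}{\prod_{i\le j}\nu_{ij}!}.$$
*The sum is over arrays $(\nu_{ij})_{1\le i\le j\le r}$ in $\mathbb N_0$ with $\sum_{i\le j}\nu_{ij}=k_j$ for each $j$, and $d_i=\sum_{j\ge i}\nu_{ij}$.*

### 3.2. Proof

We first recall the standard continuation of a Mellin transform.

**Lemma 2.** *Let $\Omega$ be the open $\delta$-neighbourhood of $[0,\infty)$ in $\mathbb C$. Let $\varphi$ be holomorphic on $\Omega^r$, with $|\varphi(t)|\le Ce^{-a\Re(t_1+\dots+t_r)}$ for some $a>0$. Then*
$$
M\varphi(s)=\frac1{\Gamma(s_1)\cdots\Gamma(s_r)}\int_{(0,\infty)^r}\varphi(t)\,t^{s-\mathbf 1}dt\qquad(\Re s_j>0)
$$
*extends to an entire function. This function equals the normalized Hankel integral in (7), with $\varphi$ in place of $\varphi_c$. For $k\in\mathbb N_0^r$,*
$$
M\varphi(s)=M\bigl((-\partial)^k\varphi\bigr)(s+k),\qquad M\varphi(-k)=\bigl((-\partial)^k\varphi\bigr)(0). \tag{8}
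$$

*Proof.* By Cauchy's estimates, $\partial^k\varphi$ satisfies the same kind of bound on a smaller neighbourhood, with a constant depending only on $C,a,\delta,k$. Integration by parts gives the first formula in (8) when all $\Re s_j>0$. Its right side is holomorphic for $\Re s_j>-k_j$. Since $k$ is arbitrary, $M\varphi$ is entire.

Using that formula with $k+\mathbf 1$ in place of $k$, we get
$$M\varphi(-k)=\int_{(0,\infty)^r}(-\partial)^{k+\mathbf 1}\varphi\,dt=\bigl((-\partial)^k\varphi\bigr)(0).$$

Finally, $\int_{\mathcal C^r}\varphi(t)\,t^{s-\mathbf 1}dt$ is entire in $s$. When all $\Re s_j>0$, shrinking the circles shows that it equals $M\varphi(s)\prod_j(e^{2\pi is_j}-1)\Gamma(s_j)$. By analytic continuation, this holds everywhere. ∎

*Proof of parts 1 and 3 of Theorem B.* Since $E$ is the derivative of $y/(e^y-1)$,
$$
\varphi_c(t)=\prod_{j=1}^r\int_0^1E\bigl((1+\theta(c-1))\gamma_jT_j\bigr)\,d\theta. \tag{9}
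$$
This expression is smooth in $(c,t)$, including at $c=1$, where it gives $\varphi_1(t)=\prod_jE(\gamma_jT_j)$.

The poles of $E$ lie in $2\pi i\mathbb Z\setminus\{0\}$, at positive distance from each ray $\gamma_j[0,\infty)$. Within a small fixed distance of such a ray, $E$ is holomorphic and $E(y)=O(e^{-\Re y/2})$. So for small $\delta$, all factors of (9) are holomorphic and bounded on $\Omega^r$. The first factor decays exponentially in $\Re T_1=\Re(t_1+\dots+t_r)$.

Hence Lemma 2 applies to $\varphi_c$, with $C,a,\delta$ independent of $c\in[\frac12,2]$. Given $s$, choose $k$ with all $\Re s_j+k_j>0$. Dominated convergence in (8) gives $M\varphi_c(s)\to M\varphi_1(s)$ as $c\to1$. Thus
$$\zeta_r^{\rm des}(s;\gamma)=M\varphi_1(s),$$
which is entire. This proves part 1.

The second formula in (8) is the generating function in part 3. The explicit form follows by expanding each $T_i^{d_i}/d_i!$ with the multinomial theorem.

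*Proof of part 2.* For $\Re y>0$, differentiating $y/(e^y-1)=\sum_{h\ge1}ye^{-hy}$ gives $E(y)=\sum_{h\ge1}(1-hy)e^{-hy}$. Also $\sum_jn_j\gamma_jT_j=\sum_jN_jt_j$. Hence, for $t\in(0,\infty)^r$,
$$
\varphi_1(t)=\sum_{n\in\mathbb N^r}e^{-(N_1t_1+\dots+N_rt_r)}\prod_{j=1}^r(1-n_j\gamma_jT_j).
$$
Now substitute
$$u_j=N_jt_j,\qquad v_j=1/N_j .$$
Then $u_jv_j+\dots+u_rv_r=T_j$ and $v_j^{-1}-v_{j-1}^{-1}=n_j\gamma_j$. So the last product is exactly $\mathcal G(u,v)$, and
$$
\varphi_1(t)=\sum_{l,m}a_{l,m}\sum_{n\in\mathbb N^r}\ \prod_{j=1}^r(N_jt_j)^{l_j}N_j^{-m_j}e^{-N_jt_j}. \tag{10}
$$
Euler's integral gives
$$
\frac1{\Gamma(s_j)}\int_0^\infty(N_jt)^{l_j}N_j^{-m_j}e^{-N_jt}\,t^{s_j-1}dt=(s_j)_{l_j}\,N_j^{-s_j-m_j}.
$$
Applying $M$ to (10) term by term therefore yields the formula in part 2.

This interchange is valid when all $\Re s_j$ are large. Indeed, $|N_j|$ and $\Re N_j$ are both comparable to $n_1+\dots+n_j\ge n_j$. So the integral of the absolute value of a term is $O\bigl(\prod_jn_j^{-\Re s_j-m_j}\bigr)$, which is summable over $n$. Both sides of the formula are meromorphic on $\mathbb C^r$, so it holds everywhere. ∎

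## References

1. H. Furusho, Y. Komori, K. Matsumoto, H. Tsumura, *Desingularization of complex multiple zeta-functions, fundamentals of $p$-adic multiple $L$-functions, and evaluation of their special values*, arXiv:1309.3982, version dated February 16, 2014.
2. H. Furusho, Y. Komori, K. Matsumoto, H. Tsumura, *Desingularization of complex multiple zeta-functions*, Amer. J. Math. 139 (2017), 147–173; arXiv:1508.06920.
3. H. Furusho, Y. Komori, K. Matsumoto, H. Tsumura, *Fundamentals of $p$-adic multiple $L$-functions and evaluation of their special values*, Selecta Math. 23 (2017), 39–100; arXiv:1508.07185.
4. H. Furusho, Y. Komori, K. Matsumoto, H. Tsumura, *Desingularization of multiple zeta-functions of generalized Hurwitz–Lerch type and evaluation of $p$-adic multiple $L$-functions at arbitrary integers*, RIMS Kôkyûroku Bessatsu B68 (2017), 27–66.
5. R. Coleman, *Dilogarithms, regulators and $p$-adic $L$-functions*, Invent. Math. 69 (1982), 171–208.
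6. H. Furusho, *$p$-adic multiple zeta values I*, Invent. Math. 155 (2004), 253–286.
7. H. Furusho, D. Jarossay, *$p$-adic multiple $L$-functions and cyclotomic multiple harmonic values*, arXiv:1806.09600.
8. K.-Y. Fan, *$p$-adic multiple $L$-functions and twisted multiple Bernoulli numbers*, arXiv:2607.04086.
9. K. Mahler, *An interpolation series for continuous functions of a $p$-adic variable*, J. Reine Angew. Math. 199 (1958), 23–34.
10. Y. Amice, J. Fresnel, *Fonctions zêta $p$-adiques des corps de nombres abéliens réels*, Acta Arith. 20 (1972), 353–384.
11. N. D. Elkies, *Mahler's theorem on continuous $p$-adic maps via generating functions*, note on the author's web page.
12. I. M. Gel'fand, G. E. Shilov, *Generalized Functions*, Vol. 1, Academic Press, 1964, Chapter I, §3.
13. N. Koblitz, *A new proof of certain formulas for $p$-adic $L$-functions*, Duke Math. J. 46 (1979), 455–468.
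14. K. Matsumoto, *The analytic continuation and the asymptotic behaviour of certain multiple zeta-functions I*, J. Number Theory 101 (2003), 223–243.
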